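# Scored Recurrence Lines and the Shortest Record for the Detection of Complex Signals

Claude

*Autonomous unpublished manuscript*

**Abstract**

Recurrence quantification has been used to estimate the probability that a short record contains a deterministic signal, but without a guarantee of power or optimality. Here the shortest usable record is determined for an ensemble of unknown chaotic maps with $M$ cells, observed in noise. Its length is $M^\gamma$, with $\gamma$ given explicitly by the entropies of the map and the noise. Below this length every method fails. Above it, a single scored line of the recurrence plot succeeds, with a rigorous significance level. In Gaussian noise, for $\gamma<1$, the threshold is sharp up to constant factors and ordinary pairwise recurrences attain it. PACS: 05.45.Tp, 05.40

*Key words:* recurrence plot, signal detection, surrogate data, correlation entropy, record length, chaos

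## 1 Introduction

Before a short, noisy record is analyzed, it is useful to know whether it contains a signal at all. The recurrence plot of Eckmann et al. [1] helps here, since an orbit that returns to an earlier state follows its earlier course and draws a diagonal line. Recurrence quantification analysis (RQA) summarizes the plot by several variables. Zbilut, Giuliani and Webber [2] combined six of them by principal components, and obtained signal probabilities from a discriminant function trained on thirteen series. Formal recurrence tests are available [3–5], recurrence detectors have been compared and tuned [6,7], and learned classifiers have been proposed [8]. These works do not determine the shortest record that permits detection, so they cannot tell whether a given statistic wastes data.

The closest results on that length concern states observed without error. If $M$ states can be resolved, coincidences begin after about $\sqrt M$ points. This count underlies the Eckmann–Ruelle requirement $N\ge10^{D_2/2}$ [9], quoted in [2]. Gagie [10] proved a lower bound of this order for telling a deterministic finite-memory source from noise. Square-root bounds also arise in testing Markov chains [11], and the longest exact repeats are governed by Rényi entropies [12]. With measurement noise the count is insufficient. Chaos soon ends each true line, which must then be recognized among some $N^2$ accidental ones.

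The remedy used here is to score lines by likelihood ratios, as in sequence comparison [13–15]. Other borrowed ideas are random maps as models of chaos [16], shuffled surrogates [17], and the use of truncation and of moments between one and two in impossibility proofs [18,19]. What appears to be new is the exact threshold, with a converse covering every test, and the optimality of pairwise recurrences in Gaussian noise. The goal is to identify one recurrence variable that detects a signal as early as any method can.

## 2 Method and Example

### 2.1 Signals and nonsignals

Divide the unit interval into $M$ equal cells, and each cell into $b\ge2$ branches with fixed positive relative lengths $\pi_1,\dots,\pi_b$. Branch $d$ of cell $u$ is stretched linearly onto cell $\sigma(u,d)$. This defines a deterministic chaotic map. From a uniformly distributed initial point, the successive branches $a_t$ are independent with law $\pi$, and the cells obey $z_{t+1}=\sigma(z_t,a_t)$. Put

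$$\kappa_r=\sum_d\pi_d^{\,r}=e^{-(r-1)K_r}.$$

The $K_r$ are the Rényi entropies of the branch sequence, and $K_2$ is its correlation entropy.

Each cell carries a value $F(u)$. The record $Y_1,\dots,Y_N$ consists of conditionally independent readings of $F(z_t)$ through a fixed noisy channel. Ignorance of the system is expressed by drawing the $\sigma(u,d)$ independently and uniformly, and the $F(u)$ independently from a fixed law. Signal probabilities are averaged over these draws.

A *nonsignal* is an independent sequence whose terms have the law $Q$ of a single reading. Limits are taken as $M\to\infty$. A record is *short* if $N\le M^{1-\delta}$ for some fixed $\delta>0$.

Let $L_r$ be the density, relative to $Q^r$, of $r$ readings of the same cell, with $L_0=L_1=1$. Norms are taken under $Q$. For each $r\ge2$, assume that $\|L_r\|_p<\infty$ for some $p>r/(r-1)$. This holds for finitely valued readings and for the Gaussian case below. Define

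$$p_r=\max\Big\{p\in\big[1,\tfrac r{r-1}\big]:\ \kappa_r\|L_r\|_p\le1\Big\},\qquad \gamma_r=\frac{r-1}{r}\,p_r,\qquad\gamma=\inf_{r\ge2}\gamma_r. \tag{1}$$

Then $1-1/r<\gamma_r\le1$. If $\gamma<1$, the infimum is attained at some $r$, and $\kappa_r\|L_r\|_{p_r}=1$ there.

### 2.2 The line score

Suppose $\gamma=\gamma_r<1$. Over all $r$-tuples of disjoint windows with starts $i_1<\dots<i_r$ and common length $m\le(\log N)^2$, let

$$S=\max\ p_r\sum_{h=0}^{m-1}\log\big[\kappa_rL_r(Y_{i_1+h},\dots,Y_{i_r+h})\big]. \tag{2}$$

For $r=2$ this is a weighted longest diagonal line. Each point earns its log-likelihood ratio and pays $K_2$.

For a nonsignal and fixed starts, the exponential of the running score is a martingale of mean one. The maximal inequality gives, for every $N$,

$$P(S>s)\le N^re^{-s}/r!. \tag{3}$$

Alternatively, $S$ may be compared with its values on $B$ independent shuffles of the record. For any exchangeable sequence, whatever its distribution, $S$ exceeds them all with probability at most $1/(B+1)$.

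**Theorem 1.**

*(a) If $N\le M^{\gamma-\delta}$ for some $\delta>0$, the false alarm and miss probabilities of every test have sum tending to one.*

*(b) If $\gamma<1$, the record is short, and $N/M^\gamma\to\infty$, then a threshold on $S$ makes both probabilities tend to zero. For fixed $B$, the signal's score also exceeds those of all $B$ shuffles with probability tending to one.*

Part (a) applies to all RQA variables, their principal components, and any trained classifier.

### 2.3 Gaussian noise

Let $Y_t=\sqrt\rho\,F(z_t)+\sqrt{1-\rho}\,W_t$, with the $F(u)$ and $W_t$ independent standard normal variables and $0<\rho<1$. The signal-to-noise ratio is $\rho/(1-\rho)$.

Here there is also a score with no adjustable parameters. For two disjoint windows of length $m\le(\log N)^2$, put

$$U_\pm=\frac1{2m}\sum_{h=0}^{m-1}(Y_{i+h}\pm Y_{j+h})^2,\qquad\psi(u)=u-1-\log u,$$

$$T=\max_{i,j,m}\ \frac m2\big[\psi(\max(U_+,1))+\psi(\min(U_-,1))\big].$$

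The quantity $2mU_-$ is the usual squared distance between delay vectors. The term in $U_+$ rewards recurrences of large amplitude.

**Theorem 2.** *In Gaussian noise $\gamma=\gamma_2$. If $K_2\ge-\frac12\log(1-\rho^2)$, then $\gamma=1$. Otherwise $\gamma=(1+x)/2$, where $x$ is the unique root in $(0,1)$ of*

$$(1-\rho^2)^x(1-x^2\rho^2)=e^{-2(1+x)K_2}, \tag{4}$$

*and the following hold.*

*(a) Every test fails, in the sense of Theorem 1(a), whenever $N/M^\gamma\to0$.*

*(b) For a nonsignal and every $N$,*

$$P(T>s)\le\tfrac12N^2(\log N)^2(1+s)e^{-s}. \tag{5}$$

*For short records with $N\ge M^\gamma(\log M)^2$, the rule $T>2\log N+4\log\log N$ has both error probabilities tending to zero. The shuffle statement of Theorem 1(b) also holds for $T$.*

Thus $M^\gamma$ is the threshold up to constant factors. Not knowing the noise level and the entropy costs at most a factor $(\log M)^2$. For 1000 points, (5) makes $T>23.2$ significant at the 5% level.

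Table 1 gives some exponents. The square-root count is recovered as $\rho\to1$ or $K_2\to0$, and is otherwise too optimistic by a power of $M$.

When $\gamma=1$, no short record suffices. This exponent is also exact. Given the orbit, $\sum Y_t$ is normal with variance at least $\rho N^2/M$, against $N$ for a nonsignal. It therefore detects the signal once $N/M\to\infty$.

### 2.4 Examples

The guarantee for $T$ is not confined to random maps. Consider the logistic map $w\mapsto4w(1-w)$, one of the test signals of [2], started from its invariant density. Use as cells the $M=2^k$ intervals determined by $k$ successive symbols of its itinerary, and observe them as in Section 2.3.

**Theorem 3.** *Let $\gamma<1$ be given by (4) with $K_2=\log2$. For short records with $N\ge M^\gamma(\log M)^4$, the rule $T>2\log N+4\log\log N$ detects this signal with probability tending to one.*

A second example concerns symbolization. Suppose Gaussian readings with $\gamma<1$ are sorted into a fixed finite number of bins. Each $L_r$ is replaced by a conditional expectation, whose norms for $p>1$ are strictly smaller by Jensen's inequality. Hence $\gamma_2$ increases strictly, while by (11) below the other $\gamma_r$ remain bounded away from the old value of $\gamma$. By Theorem 1(a), every method based on these symbols needs a record longer than $T$ does, by a power of $M$.

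Finally, orders $r>2$ cannot be dropped from (1) for general channels. Let $F(u)$ be a uniformly random nonvertical line in the plane over the field of $q$ elements. Let a reading be a uniformly random point of that line, and take $\pi=(\frac12,\frac12)$. Then $\|L_2\|_2^2=2-1/q$, so $\gamma_2=1$. However, $L_3=q$ on collinear triples with distinct abscissae, so

$$\|L_3\|_p^p\ge(1-1/q)(1-2/q)\,q^{p-1}.$$

Consequently $\gamma_3\to2/3$ as $q\to\infty$, and for large $q$ the infimum is attained by triple recurrences.

## 3 Conclusion

For the signals considered, a trained combination of RQA variables can be replaced by one scored line. It has a rigorous significance level, and no method detects from records shorter by a power of $M$. In Gaussian noise the ordinary pairwise comparison is optimal, and (4) gives the cost of chaos and noise in record length.

The power statements are asymptotic, and the nonsignal is white, so colored noise requires separate treatment. The converse is proved for the ensemble of maps, and is not claimed for the logistic map alone. Performance on experimental records has not been examined.

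## Appendix: Proofs

Throughout, $N\le M^{1-\delta}$. The notation $X\lesssim Y$ means $X\le Y(\log M)^{O(1)}$. Constants may depend on $\pi$, the channel and $\delta$.

### A.1 The noise-free recurrence plot

Write $t\sim t'$ when $z_t=z_{t'}$. The resulting partition $\Pi$ of the times into classes is the *pattern*. The following terms are used.

- A time is *recurrent* if its class has more than one member.
- A *segment* is a maximal interval of recurrent times.
- Two segments are linked if a class meets both. A *cluster* is a connected component of segments, together with its classes.
- A *line* is a maximal run of pairs $i+h\sim j+h$, with $i<j$.
- A *shape* is a cluster up to translations of its segments that preserve their order.

For a class $c$, let $\beta(c)$ be the number of classes met by $\{t+1:t\in c\}$, counting $N+1$ as a class of its own. Say that $c$ *branches* if $\beta(c)\ge2$. For a cluster with $r$ segments and $\ell$ lines, put $G=\sum_c(\beta(c)-1)$. Three facts are needed.

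(i) $G\ge r-1$, and $G\ge r$ if some class meets a segment twice. To see this, draw an arc between classes $c,c'$ of the cluster when some $t\in c$ has $t+1\in c'$. Each segment is followed by its own singleton, so $\sum\beta(c)$ is the number of arcs plus $r$. The graph is connected, and in the second case it contains a cycle.

(ii) Each class has at most $\ell+1$ members, since the pairs containing its first member lie on different diagonals. Also $r\le2\ell$.

(iii) Every line ends at a pair in a branching class, and every branching class contains such a pair. So at most $\ell$ classes branch. If no class meets a segment twice, then $|c|\le r\le G+1$, and hence $\ell\le(G+1)^3$.

Call a cluster *moderate* if it has $O(\log M)$ times and $O(1)$ lines. A shape is specified by its segment lengths and the starts and lengths of its lines. There are therefore $\lesssim1$ moderate shapes, each with at most $N^r$ placements.

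**Lemma 1.** *There are weights $\omega(C)$ such that, uniformly over moderate clusters $C$ and patterns $R$ with no recurrent time in or next to $C$,*

$$P(\Pi=R\cup C)=(1+o(1))\,\omega(C)\,P(\Pi=R), \tag{6}$$

$$\omega(C)\le(1+o(1))\,\Omega(C),\qquad\Omega(C)=M^{-G}\prod_{c\in C:\ \beta(c)=1}\kappa_{|c|}.$$

*In particular, $C$ is a cluster of $\Pi$ with probability at most $(1+o(1))\omega(C)$.*

*Proof.* Fix the branches $a_1,\dots,a_{N-1}$. A cell sequence is compatible with them exactly when $t\sim t'$ and $a_t=a_{t'}$ imply $t+1\sim t'+1$. Let $e(c)$ be the number of distinct branches taken from $c$, plus one if $N\in c$.

A compatible sequence fixes $z_1$ and $\sum e(c)-1$ entries of $\sigma$, so its probability is $M^{-\sum e(c)}$. A pattern with $v$ classes has $M^vA_v$ labelings, where $A_v=\prod_{i<v}(1-i/M)$. Averaging over the independent branches shows that its probability is $A_v\prod_c\omega(c)$, where

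$$\omega(c)=E\big[M^{1-e(c)};\ \text{compatibility on }c\big].$$

Singletons have weight one. Any other weight depends only on the cluster containing the class. Put $\omega(C)=\prod_{c\in C}\omega(c)$.

Compatibility forces $e(c)\ge\beta(c)$, so $\omega(c)\le M^{1-\beta(c)}$. If $\beta(c)=1$, then $\kappa_{|c|}\le\omega(c)\le\kappa_{|c|}+1/M$. Finally, removing $C$ changes $A_v$ by a factor $(1-N/M)^{O(\log M)}=1+o(1)$. ∎

Let $\ell_0=\lceil2/\delta+1\rceil^3$ and $n_0=\lceil D\log M\rceil$, with $D$ a large constant. A cluster is *tame* if it has at most $n_0$ times, at most $\ell_0$ lines, and no class meeting a segment twice. A pattern is tame if all its clusters are.

**Lemma 2.** *$\Pi$ is tame with probability $1-o(1)$. Each given time lies in a tame cluster with probability $\lesssim N/M$.*

*Proof.* Consider the first $N'\le N$ for which the pattern of $z_1,\dots,z_{N'}$ is not tame. The offending cluster contains $N'$. It is formed from at most three earlier clusters and two further times, so it has at most $3n_0+2$ times. By (ii) it has at most $4\ell_0+1$ lines. It is thus moderate.

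Its placement determines $N'$. By Lemma 1, applied to the shorter record, each shape has total probability at most $2N^r\Omega$. There are three cases.

- If a class meets a segment twice, (i) gives $N^r\Omega\le(N/M)^r\le M^{-\delta}$.
- If none does, but $\ell>\ell_0$, then (iii) gives $G>2/\delta$. Hence $N^r\Omega\le N(N/M)^G\le1/M$.
- If there are more than $n_0$ times, at least $n_0/(4\ell_0+2)-(4\ell_0+1)$ classes do not branch. Each contributes at most $\kappa_2<1$, so $N^r\Omega\le1/M$ for large $D$.

Summing over shapes proves the first claim. A tame shape has $r\ge2$ and $\Omega\le M^{1-r}$, and at most $n_0N^{r-1}$ of its placements cover a given time. This proves the second. ∎

### A.2 An averaging inequality

The von Bahr–Esseen inequality [20] states that $E|\sum d_i|^p\le2\sum E|d_i|^p$ for martingale differences $d_i$ and $1\le p\le2$.

**Lemma 3.** *Let $\Lambda$ be a probability density, relative to independent $Q$ readings, of $r$ blocks of lengths at most $n$. Let $\Lambda_J$ be the marginal density of the blocks in $J$, and suppose $\Lambda_J=1$ when $|J|=1$. Let $I$ range over placements of the blocks as disjoint windows in increasing order, with weights $0\le w_I\le w$. For any exponents $p(J)\in[1,2]$,*

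$$\Big\|\sum_Iw_I(\Lambda(Y_I)-1)\Big\|_1\le(4n)^rw\sum_{|J|\ge2}N^{\,r-|J|+|J|/p(J)}\,\|\Lambda_J\|_{p(J)}.$$

*Proof.* Let $E_i$ integrate out block $i$. Hoeffding's decomposition reads

$$\Lambda-1=\sum_{|J|\ge2}g_J,\qquad g_J=\prod_{i\in J}(1-E_i)\,\Lambda_J.$$

Fix $J$, and put $j=|J|$ and $p=p(J)$. Then $\|g_J\|_p\le2^j\|\Lambda_J\|_p$, and $g_J$ has mean zero in each block separately. Summing over the positions of the other blocks leaves weights at most $wN^{r-j}$.

Split the sum into $n^j$ parts according to the $j$ starts modulo $n$. Within one part, grouping terms by their last start gives martingale differences. Apply the von Bahr–Esseen inequality, condition on the last window, and repeat for the preceding windows. Each part then has $L^p$ norm at most $(2N)^{j/p}wN^{r-j}\|g_J\|_p$. ∎

### A.3 Proof of Theorem 1(a)

Given $\Pi$, the record has density $\Lambda_\Pi=\prod_C\Lambda_C$, where $\Lambda_C=\prod_{c\in C}L_{|c|}(Y_c)$. It suffices to show that $\sum_\Pi P(\Pi)(\Lambda_\Pi-1)$ tends to zero in $L^1$. By Lemma 2, the sum may be restricted to tame patterns.

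Differentiating $\prod_C(1-y+y\Lambda_C)$ and integrating over $y\in[0,1]$ gives

$$\Lambda_\Pi-1=\sum_{C\in\Pi}(\Lambda_C-1)\,\Phi_{\Pi\setminus C},\qquad\Phi_R=\int_0^1\prod_{C'\in R}(1-y+y\Lambda_{C'})\,dy.$$

Here $\Phi_R$ is nonnegative, has mean one, and involves only the recurrent times of $R$. It is therefore independent of every $\Lambda_C$ with which it is multiplied. Grouping terms by $R$ bounds the required norm by

$$\sum_RP(R)\,\Big\|\sum_{C\text{ tame}}w_R(C)(\Lambda_C-1)\Big\|_1. \tag{7}$$

The weight $w_R(C)$ is $P(R\cup C)/P(R)$ when $C$ can be added to $R$, and zero otherwise. By Lemma 1 it is at most $2\Omega(C)$.

Fix a shape, and apply Lemma 3 with its segments as blocks. The hypothesis holds because no class meets a segment twice. For $|J|=j$, choose $p=\min(p_2,\dots,p_j)$. If class $c$ has $i(c)\le j$ members in the segments of $J$, then

$$\|\Lambda_J\|_p=\prod_c\|L_{i(c)}\|_p.$$

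Each class satisfies $\kappa_{|c|}\|L_{i(c)}\|_p\le1$. This follows from (1) and $\kappa_{|c|}\le\kappa_{i(c)}$ when $i(c)\ge2$, and is trivial otherwise. Only boundedly many classes branch, so $\Omega\|\Lambda_J\|_p=O(M^{-G})$. The contribution of this shape and this $J$ is therefore

$$\lesssim M^{-(G-r+1)}\Big(\frac NM\Big)^{r-j}\Big(\frac N{M^{p(j-1)/j}}\Big)^{j/p}. \tag{8}$$

The first two factors are at most one. Since $p=p_i$ for some $i\le j$, we have $p(j-1)/j\ge\gamma_i\ge\gamma$. The last factor is thus at most $M^{-\delta}$. Summing over the $\lesssim1$ shapes completes the proof. ∎

### A.4 Proof of Theorem 1(b)

Write $p=p_r$, $\kappa=\kappa_r$, $\theta=1-1/p$ and $\xi=p\log(\kappa L_r)$. Take $s=r\log N+y$, where $y\to\infty$ and $y\le\log M$. By (3), false alarms have probability tending to zero.

*The score of a true line.* Let $P_r=L_rQ^r$ and $V=e^\xi Q^r$. Both are probability measures, and $\kappa\,dP_r/dV=e^{-\theta\xi}$. Let $\tau$ be the first step at which a sum of independent copies of $\xi$ exceeds $s$, and let $\Sigma_\tau$ be the sum at that step.

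Under $V$, the mean of $\xi$ is the positive relative entropy of $V$ with respect to $Q^r$. The moment assumption gives $E_V(\xi^+)^2<\infty$. Lorden's inequality [21] states that

$$E_V(\Sigma_\tau-s)\le E_V(\xi^+)^2/E_V\xi.$$

Wald's identity then gives $E_V\tau=O(s)$. By Markov's inequality, with $V$-probability at least one half the overshoot is $O(1)$ and $\tau\le m_1$, for a suitable $m_1=O(\log M)$. Hence, for a constant $c_1>0$,

$$\sum_{m\le m_1}\kappa^mP_r(\tau=m)=E_V\big[e^{-\theta\Sigma_\tau};\ \tau\le m_1\big]\ge c_1e^{-\theta s}. \tag{9}$$

*The supply of true lines.* For each $m\le m_1$, consider the following shape. Its $r$ segments are equivalent, time by time, for $m$ steps. They then end one per step, the survivors remaining equivalent, except that the last two end together. Use only placements that avoid time $N$. There are at least a constant times $N^r$ of them.

The shape has $r-1$ branching classes. Each has weight at least $\pi_1^r\pi_2/M$, as is seen by sending one departing time along branch 2 and the others along branch 1. Thus $\omega(C)\ge c_2M^{1-r}\kappa^m$.

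Let $X$ count those placements which are clusters of $\Pi$ and whose readings have $\tau=m$. If $X>0$, then $S>s$. Put $\mu=\sum_C\omega(C)P_r(\tau=m)$, summed over all these shapes and placements.

By Lemma 2, $\Pi$ has no recurrent time in or next to a given $C$ with probability $1-o(1)$, uniformly in $C$. Summing (6) over $R$ gives $EX=(1+o(1))\mu$. Distinct clusters have independent readings given $\Pi$, so two applications of (6) give $EX(X-1)\le(1+o(1))\mu^2$. By (9),

$$\mu\ge c_3N^rM^{1-r}e^{-\theta s}=c_3(N/M^\gamma)^{r/p}e^{-\theta y}. \tag{10}$$

If $y$ grows slowly enough, $\mu\to\infty$. Chebyshev's inequality then gives $P(X>0)\to1$.

*Shuffles.* By Lemma 2, with probability tending to one $\Pi$ is tame and has $o(N)$ recurrent times. Condition on such a pattern. In the shuffled record, replace the nonsingleton classes one at a time by independent $Q$ readings.

Given the positions of the other remaining classes, a class of size $j\le\ell_0+1$ occupies a uniformly chosen subset of at least $N/2$ positions. Apply Lemma 3 with $n=1$, $w=O(N^{-j})$ and $p(J)=|J|/(|J|-1)$. It shows that each replacement changes the law by $O(1/N)$ in total variation.

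The shuffled signal is therefore within $o(1)$ of a nonsignal in total variation. All $B$ shuffled scores are at most $s$ with probability tending to one. ∎

### A.5 Proof of Theorem 2

*The exponent.* Put $\nu=r-1$. The covariance matrix of $r$ readings of one cell has the eigenvalue $1+\nu\rho$ once and the eigenvalue $1-\rho$ with multiplicity $\nu$. Gaussian integration gives, for $0\le\lambda<1/(\nu\rho)$,

$$2\log E L_r^{1+\lambda}=-\lambda\log(1+\nu\rho)-\log(1-\lambda\nu\rho)-\nu\lambda\log(1-\rho)-\nu\log(1+\lambda\rho).$$

This verifies the moment assumption. For $r=2$ it yields the stated values of $\gamma_2$; the root is unique because $\|L_2\|_p$ increases strictly with $p$.

For any $x\in[0,1]$, differentiation gives

$$\frac{\partial}{\partial\rho}\,\frac1r\log\|L_r\|_{1+x/\nu}=\frac{x\rho(1-x\rho^2)}{2(1-\rho)(1-x\rho)(1+\nu\rho)(1+x\rho/\nu)}.$$

Since $\nu+x/\nu\ge1+x$, the right side is largest at $\nu=1$. Integration from $\rho=0$ shows that

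$$\|L_r\|_{1+x/\nu}\le\|L_2\|_{1+x}^{r/2}.$$

Also $\kappa_r\le\kappa_2^{r/2}$. Taking $x=p_2-1$ gives $p_r\ge1+x/\nu$, that is,

$$\gamma_r\ge1-\frac{1-x}{r}. \tag{11}$$

Hence $\gamma=\gamma_2$. If $x<1$, then $\gamma_r>\gamma$ for every $r\ge3$.

*Part (a).* Now $p=p_2\in(1,2)$ and $N\le M^\gamma$. By (11), the bound (8) is a negative power of $M$ unless $r=2$ and $G=1$. By (iii), such a cluster is a single line. If its starts are $i<j$ and its length is $m$, its weight in (7) satisfies $w(i,j,m)\le2\kappa_2^{m-1}/M$.

Lines with $j-i\le2n_0$ contribute $O(Nn_0/M)=o(1)$ to (7), and are discarded. Telescoping the product $\Lambda_C$ rewrites the remaining sum as

$$\sum_{t'-t>2n_0}\big(L_2(Y_t,Y_{t'})-1\big)H_{tt'},$$

where

$$H_{tt'}=\sum_{0\le h<n_0}\ \sum_{m>h}w(t-h,t'-h,m)\prod_{u=1}^hL_2(Y_{t-u},Y_{t'-u}).$$

Thus $H_{tt'}$ is stochastically at most a constant times $Z/M$. Here $Z=\sum_{h\ge0}\zeta_1\cdots\zeta_h$, and the $\zeta_i$ are independent copies of $\kappa_2L_2$ under $Q^2$.

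The Kesten–Goldie theorem [22] states that $P(Z>y)=O(y^{-p})$ if $E\zeta^p=1$, $E\zeta^p\log^+\zeta<\infty$, and $\log\zeta$ is nonarithmetic. All three conditions hold. Since $1<p<2$, integrating this tail gives

$$E[H;H>1]=O(M^{-p}),\qquad E[H^2;H\le1]=O(M^{-p}).$$

Split each $H_{tt'}$ at one. The large parts contribute $O(N^2M^{-p})$ in $L^1$.

The small parts are mutually orthogonal. If two terms have different second indices, integrate over the reading at the larger of these. If the second indices agree, integrate over the reading at the larger first index. In each case that reading occurs only in one factor $L_2-1$, whose conditional mean is zero. In the second case this uses $t'-t>2n_0$.

As $\|L_2\|_2<\infty$, the small parts contribute $O((N^2M^{-p})^{1/2})$. Both bounds are uniform in $R$, and tend to zero when $N/M^{p/2}\to0$.

*Part (b).* For a nonsignal, $mU_+$ and $mU_-$ are independent $\chi^2_m$ variables. By Chernoff's bound, each of the two terms in a window's score is stochastically at most a unit exponential variable. Their sum has tail at most $(1+s)e^{-s}$, and a union bound gives (5).

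Under $V$, the normalized sum and difference of a pair are independent centered normal variables, with variances

$$v_+=\frac{1+\rho}{1-x\rho}>1,\qquad v_-=\frac{1-\rho}{1+x\rho}<1.$$

A window's score in (2) is therefore

$$\frac m2\sum_\pm\big[U_\pm(1-1/v_\pm)-\log v_\pm\big].$$

Maximizing over $v_+\ge1\ge v_-$ gives its score in $T$. Hence $T\ge S$.

Use Section A.4 with $y=4\log\log N$. Then (5) tends to zero, while (10) is at least a constant times $(\log M)^{8/p-4}$, which tends to infinity. The total variation argument for shuffles applies to any statistic. ∎

### A.6 Proof of Theorem 3

The itinerary is a sequence of fair coin tosses. Cut it into $n\asymp N/\log M$ disjoint blocks of $k+m_1$ symbols, with $m_1$ as in (9) and $s=2\log N+4\log\log N$.

Call a pair of blocks *successful* if, for some $m\le m_1$, they agree in their first $k+m-1$ symbols, the $m$ cells so determined are distinct, and their readings have $\tau=m$. A success implies $T>s$.

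Two different windows of $k$ tosses agree with probability $1/M$, even when they overlap. By (9), the probability $f$ of success is therefore at least a constant times $M^{-1}e^{-\theta s}$. The number $X$ of successes has mean $\binom n2f$. This is at least a constant times $(\log M)^{12/p-6}$, which tends to infinity.

Two pairs sharing a block both succeed with probability at most $f/M$, since the third block must begin with a prescribed cell.

For disjoint pairs, the successes are conditionally independent given the symbols, unless the pairs share a cell. Given the first pair, the second both agrees in its initial cell and shares a cell with the first with probability $O(m_1^2/M^2)$. The joint probability of success is thus at most $f^2+O(fm_1^2/M^2)$.

It follows that

$$\operatorname{Var}X\le EX\,\big[1+O(n/M)+O(n^2m_1^2/M^2)\big]=(1+o(1))EX,$$

and so $P(X>0)\to1$. ∎

## Tables

Table 1. Exponent $\gamma$ of the Shortest Usable Record in Gaussian Noise (Theorem 2, Rounded)

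| $K_2$ (nats per step) | Signal-to-noise ratio 100 | Ratio 10 | Ratio 1 |
|---|---|---|---|
| 0.02 | 0.51 | 0.51 | 0.57 |
| 0.1 | 0.53 | 0.56 | 0.86 |
| $\log2$ | 0.73 | 0.94 | 1 |
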